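\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Sharp summability of transport densities]{Sharp summability of the transport density in optimal transportation with boundary costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Monge--Kantorovich problem with import/export costs on the boundary. Dweik proved that the transport density is in $L^p$ for $L^p$ data when the domain has a uniform exterior ball and the costs are $C^{1,1}$ and $\lambda$-Lipschitz with $\lambda<1$. We give a necessary and sufficient condition for the $L^p\to L^q$ estimate, valid for every bounded open set and all $1$-Lipschitz costs. We then settle the limit case $\lambda=1$: the $L^p$ estimate holds exactly for $p<2$, and for $p>2$ the transport density is in $L^{9p/(4p+1)}$, this exponent being optimal. In convex domains the exact range for $p\ge2$ is $q<5p/(2p+1)$, and in uniformly convex domains there is no loss. For $\lambda<1$, we also find the exact range when the boundary and the costs are only $W^{2,m}$.
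\end{abstract}
\maketitle

\section{Introduction}

This paper is about the summability of the transport density when mass may enter or leave a domain through its boundary, at a price depending on the crossing point. Throughout, $\Omega\subset\R^d$ is a bounded open set, $d\geq2$, and
$$n:=d-1,\qquad \Gamma:=\partial\Omega,\qquad D:=\operatorname{diam}\Omega.$$

Let us start from the classical problem. For two densities $f^\pm\ge0$ on $\Omega$ with the same mass, it consists in minimizing $\int|x-y|\dd\gamma$ among the measures $\gamma\geq0$ with marginals $f^+$ and $f^-$. The \emph{transport density} of a plan $\gamma$ is the measure on $\R^d$ given by
\begin{equation}\label{sigma}
\langle\sigma,\varphi\rangle=\int\int_0^1|x-y|\,\varphi((1-t)x+ty)\dd t\dd\gamma(x,y).
\end{equation}
The following is proved in \cite{DEP,DP,San}.

\begin{proposition}\label{classical}
For $1\le p\le\infty$, the transport density of an optimal plan between $f^+$ and $f^-$ satisfies $\|\sigma\|_p\le C(d,p,D)(\|f^+\|_p+\|f^-\|_p)$.
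\end{proposition}

In the import/export problem of Maz\'on, Rossi and Toledo \cite{MRT}, the masses may differ. One prescribes only the restrictions to $\Omega$ of the marginals of $\gamma\in\mathcal M^+(\bar\Omega\times\bar\Omega)$, and solves
$$\min\left\{\int|x-y|\dd\gamma+\int_{\bar\Omega\times\Gamma}g_2(y)\dd\gamma-\int_{\Gamma\times\bar\Omega}g_1(x)\dd\gamma\right\}.\qquad\text{(KPb)}$$
We take $g_1\le g_2$ to be $1$-Lipschitz. Costs are always regarded as functions on $\R^d$, and their Lipschitz constants are computed there. As observed in \cite{D} and recalled in Section \ref{s2}, the summability of $\sigma$ reduces to a one-sided problem. For $g=g_2$ or $g=-g_1$, set
$$u(x):=\min_{y\in\Gamma}\{|x-y|+g(y)\},$$
and let $T(x)$ be the minimizer closest to $x$. We write $Sf=S_gf$ for the transport density of the plan $(\mathrm{Id},T)_\#f$. The operator $S$ is linear and positive, and $\sigma=Sf$ solves
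$$-\nabla\cdot(\sigma\nabla u)=f,\quad|\nabla u|=1\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Gamma.$$

By Santambrogio \cite{San}, $S$ is always bounded on $L^p$ for $p<d/(d-1)$. Dweik and Santambrogio \cite{DS} obtained every $p$ when $g=0$ and $\Omega$ has a uniform exterior ball. The main theorem of Dweik \cite{D} extends this to costs which are $C^{1,1}$ and $\lambda$-Lipschitz with $\lambda<1$. See also \cite{Dth}, and \cite{DR} for Riemannian costs, again with a uniform exterior ball. Our aim is to find the exact condition behind these results, and what remains true when their hypotheses are weakened.

Up to a negligible set, $\Omega$ is the disjoint union of \emph{rays} $\{y+se:0<s<\ell\}$, with $y\in\Gamma$ and $|e|=1$, along which $u=g(y)+s$. On a ray, the positive eigenvalues of $D^2u(y+se)$ have the form $1/(\rho_i+s)$ (Proposition \ref{disint}). We complete the list with $+\infty$, so that $0\le\rho_1\le\dots\le\rho_n\le\infty$. If $g=0$ and $\Gamma$ is smooth, the finite $\rho_i$ are the radii of curvature at $y$ in the principal directions where $\Omega$ is concave, and $\ell$ is the distance to the cut locus. Set
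\begin{equation}\label{Lambda}
a_i:=\min\Big\{1,\frac{\rho_i}{\ell}\Big\},\qquad \omega(t):=\prod_{i=1}^n\max\{t,a_i\},\qquad
\Lambda_q:=\ell\left(\int_0^1\omega(t)^{1-q}\dd t\right)^{1/q},
\end{equation}
and $\Lambda_\infty:=\ell/\omega(0)$. We view $\ell$, $\rho_i$ and $\Lambda_q$ as functions on $\Omega$ which are constant on rays.

\begin{theorem}\label{A}
Let $\Omega$ be any bounded open set and $g$ any $1$-Lipschitz function. Let $1\le q\le p\le\infty$ and $\frac1r=\frac1q-\frac1p$. Then, with $C$ depending only on $d$,
$$C^{-1}\|\Lambda_q\|_{L^r(\Omega)}\le\|S\|_{L^p\to L^q}\le C\|\Lambda_q\|_{L^r(\Omega)}.$$
If $\Lambda_q\notin L^r(\Omega)$, there is $0\le f\in L^p(\Omega)$ with $Sf\notin L^q(\Omega)$.
\end{theorem}

For example, in the plane $S$ is bounded on $L^2$ if and only if $\ell^2\log(2+\ell/\rho_1)$ is essentially bounded. For $p>2$, it is bounded on $L^p$ if and only if $\rho_1\ge c\,\ell^{(2p-2)/(p-2)}$ a.e.\ for some $c>0$.

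Our principal result concerns the assumption $\lambda<1$. In \cite{D} it is motivated by an example where $g$ is a Kantorovich potential, with no second order regularity. This leaves open the case of regular costs with $\lambda=1$. We assume a uniform exterior ball and semi-concavity, which is the one-sided form of the $C^{1,1}$ hypothesis:
\begin{itemize}
\item[(H)] there is $M>0$ such that each $y\in\Gamma$ has a unit vector $\nu(y)$ and a vector $\xi(y)$ with
$$B\big(y-\tfrac1M\nu(y),\tfrac1M\big)\cap\Omega=\emptyset,\qquad g(y+h)\le g(y)+\xi(y)\cdot h+\tfrac M2|h|^2\quad\text{for all }h\in\R^d.$$
\end{itemize}

\begin{theorem}\label{B}
Let $1\le q\le p\le\infty$, and consider the pairs $(\Omega,g)$ satisfying {\rm(H)} with $g$ $1$-Lipschitz.
\begin{enumerate}
\item[(i)] $S:L^p\to L^q$ is bounded for all such pairs if and only if
$$q\le\frac{9p}{4p+1}\qquad\text{and}\qquad(p,q)\ne(2,2).$$
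\item[(ii)] It is bounded for all such pairs with $\Omega$ convex if and only if $q<\frac{5p}{2p+1}$.
\item[(iii)] It is always bounded if $\Omega$ is uniformly convex.
\item[(iv)] If $g$ is $\lambda$-Lipschitz with $\lambda<1$, then $\|S\|_{L^p\to L^p}$ is at most $C(1-\lambda)^{-(1-2/p)}$ for $p>2$, and at most $C(1+|\log(1-\lambda)|)^{1/2}$ for $p=2$, where $C=C(d,p,M,D)$. Both rates are optimal.
\end{enumerate}
\end{theorem}

Thus, for $\lambda=1$, the $L^p$ estimate holds precisely when $p<2$, in every dimension. For $p\geq2$ it fails even for a $C^\infty$ cost on a box. Bounded data give $\sigma\in L^{9/4}$, and nothing better in general.

Finally, for $\lambda<1$ we replace the uniform second order bounds by integral ones.

\begin{theorem}\label{C}
Let $0<\lambda<1$, $d-1<m<\infty$ and $1\le q\le p\le\infty$. Consider the pairs $(\Omega,g)$ such that $\Gamma$ is a compact hypersurface of class $W^{2,m}$, $g$ is $\lambda$-Lipschitz and $g|_\Gamma\in W^{2,m}(\Gamma)$. Then $S:L^p\to L^q$ is bounded for all such pairs if and only if
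\begin{equation}\label{range}
\frac{m+1}{q}\ge d-1+\frac{m-d+1}{p}\qquad\text{and}\qquad(p,q)\neq\Big(\frac d{d-1},\frac d{d-1}\Big).
\end{equation}
\end{theorem}

The starting point is a representation of $\sigma$ along rays. Such formulas are well known: see \cite{F,CCCG} for regular domains, \cite{Bi,CM} for general ones, and \cite{HLW} for the polynomial Jacobian of the distance to a closed set. Theorem \ref{A} follows from it by a one-dimensional estimate. The main difficulty lies in Theorem \ref{B}(i), where one has to measure the set of rays which are almost tangent to $\Gamma$.

The plan is the following. Section \ref{s2} contains the reduction to $S$ and the representation formula. Theorem \ref{A} is proved in Section \ref{s3}. The estimates of Theorems \ref{B} and \ref{C} are proved in Sections \ref{s4} and \ref{s5}, and their optimality in Section \ref{s6}. The proofs of Propositions \ref{disint} and \ref{grazing} are deferred to Section \ref{s7}.

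\section{Transport with boundary costs: reduction and representation}\label{s2}

Problem (KPb) has a minimizer \cite{MRT,D}. When $\lambda=1$, moving mass between two boundary points may be free, and such moves can add a singular measure to $\sigma$ whatever $f^\pm$ are. We exclude them as follows. An optimal plan is \emph{reduced} if it gives no mass to $\Gamma\times\Gamma$ and if, for almost every pair with exactly one endpoint on $\Gamma$, the open segment lies in $\Omega$. Any optimal plan can be reduced: delete its part on $\Gamma\times\Gamma$, and stop each such segment at the first boundary point met from its interior endpoint. Since $g_1\le g_2$ are $1$-Lipschitz, the cost does not increase.

If $x\in\Omega$ and $w\notin\Omega$, then $[x,w]$ meets $\Gamma$. As $g$ is $1$-Lipschitz, we get, by continuity,
\begin{equation}\label{ext}
u(x)\le g(w)+|x-w|\qquad\text{for all }x\in\bar\Omega,\ w\notin\Omega.
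\end{equation}
For the same reason, the open segment from $x\in\Omega$ to a closest minimizer lies in $\Omega$. If $u$ is differentiable at $x$, all the minimizers lie on the half-line from $x$ in the direction $-\nabla u(x)$, so $T(x)$ is well defined. The next decomposition is that of \cite[Section 2]{D}.

\begin{proposition}
Let $q\le p$. The transport densities of reduced optimal plans for {\rm(KPb)} are in $L^q$ for all $0\le f^\pm\in L^p(\Omega)$ if and only if $S_{g_2}$ and $S_{-g_1}$ map $L^p$ into $L^q$.
\end{proposition}

\begin{proof}
Split $\gamma$ into its restrictions to $\Omega\times\Omega$, $\Omega\times\Gamma$ and $\Gamma\times\Omega$. The first is optimal between its marginals, which are bounded by $f^\pm$, so Proposition \ref{classical} applies to it. By optimality, the second sends almost every $x$ to a minimizer of $|x-y|+g_2(y)$, and this is the closest one because $\gamma$ is reduced. Its transport density is therefore at most $S_{g_2}f^+$, with equality if $f^-=0$. The third is symmetric.
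\end{proof}

All our statements on $S$ thus translate into statements on (KPb).

A \emph{ray} is a maximal segment $\{y+se:0<s<\ell\}\subset\Omega$, with $y\in\Gamma$ and $|e|=1$, on which $u(y+se)=g(y)+s$. We call $y$ its \emph{foot}, and often denote the ray by $(y,e)$. Every point of $\Omega$ lies on a ray or is the upper end of one. For $x$ on a ray, $s(x)$ denotes its distance to the foot. The function $u$ is locally semi-concave in $\Omega$, and $D^2u$ denotes its Alexandrov Hessian.

\begin{proposition}\label{disint}
The rays are disjoint, cover almost all of $\Omega$, and $\nabla u=e$ on them. There is a countably $n$-rectifiable set $Z$, meeting each ray once, such that for every Borel $\varphi\geq0$,
\begin{equation}\label{fubini}
\int_\Omega\varphi\dd x=\int_Z\int_0^{\ell}\varphi(y+se)J(s)\dd s\dd\Hn(z),\qquad J(s):=\det\big(I+(s-s(z))D^2u(z)\big),
\end{equation}
where $y,e,\ell$ refer to the ray through $z$. For a.e.\ $z$ there are $0\le\rho_1\le\dots\le\rho_n\le\infty$ with the following properties. For a.e.\ $s$, the matrix $D^2u(y+se)$ vanishes on $e$ and its positive eigenvalues are the numbers $1/(\rho_i+s)$ with $\rho_i<\infty$. Moreover,
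\begin{equation}\label{J}
J(s)=c\prod_{\rho_i<\infty}(\rho_i+s)\prod_{\rho_i=\infty}\Big(1-b_i\frac s\ell\Big)\qquad\text{for some }c>0,\ b_i\in[0,1].
\end{equation}
\end{proposition}

The proof is in Section \ref{s7}. From \eqref{sigma}, \eqref{fubini} and Fubini's theorem we obtain
\begin{equation}\label{rep}
Sf(y+se)=\frac1{J(s)}\int_s^\ell f(y+s'e)J(s')\dd s'.
\end{equation}

\section{$L^p$ summability: a necessary and sufficient condition}\label{s3}

\begin{proof}[Proof of Theorem \ref{A}]
Here $C$ depends only on $d$, and we may take $f\ge0$. Parametrize a ray by $t=s/\ell$, and let $j(t)$ be the multiple of $J(\ell t)$ which is a probability density on $(0,1)$. After division by $\max\{\ell,\rho_i\}$, a factor $\rho_i+\ell t$ of \eqref{J} lies between $\max\{t,a_i\}$ and $2\max\{t,a_i\}$. The other factors are non-increasing, at most $1$, and at least $1/2$ for $t\le1/2$. Since $t^n\le\omega(t)\le1$, it follows that
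\begin{equation}\label{j}
j\le C\omega\ \text{ on }(0,1),\qquad j\ge\omega/C\ \text{ on }(0,\tfrac12],\qquad j(t')\le2^nj(t)\ \text{ for }\tfrac12\le t\le t'<1.
\end{equation}
Formula \eqref{rep} reads $Sf(t)=\ell\,j(t)^{-1}\int_t^1fj$.

Let $q<\infty$, and let $\|\cdot\|$ be the norm of $L^q(j\dd t)$. For $t\le1/2$ we use $Sf(t)\le\ell\|f\|/j(t)$, which gives
$$\int_0^{1/2}(Sf)^qj\le\ell^q\|f\|^q\int_0^{1/2}j^{1-q}\le(C\Lambda_q\|f\|)^q.$$
For $t>1/2$, the measure $j(t')\dd t'/j(t)$ on $(t,1)$ has mass at most $2^n$. H\"older's inequality then gives $(Sf(t))^qj(t)\le\ell^q2^{n(q-1)}\|f\|^q$. As $\ell\le\Lambda_q$, we conclude that $\|Sf\|\le C\Lambda_q\|f\|$.

In the other direction, $\int_{1/4}^{1/2}j\ge1/C$, so $S1(t)\ge\ell/(Cj(t))$ for $t\le1/4$. Since $\omega^{1-q}$ is non-increasing, $\int_0^{1/4}\omega^{1-q}\ge\frac14\int_0^1\omega^{1-q}$. With $j\le C\omega$, this gives $\|S1\|\ge\Lambda_q/C$.

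Integrating the $q$-th powers over the rays, we find
\begin{equation}\label{two}
\|Sf\|_q\le C\|\Lambda_qf\|_q\ \text{ for all }f,\qquad\|Sf\|_q\ge C^{-1}\|\Lambda_qf\|_q\ \text{ if $f$ is constant on rays}.
\end{equation}
This also holds for $q=\infty$, since by \eqref{j} the supremum of $S1$ on a ray is comparable to $\ell/\omega(0)$. The upper bound in the theorem now follows from H\"older's inequality. For the lower bound, take $f=\min\{\Lambda_q,k\}^{r/p}$ and let $k\to\infty$ if $r<\infty$, and take $f=1_{\{\Lambda_q>k\}}$ with $k<\|\Lambda_q\|_\infty$ if $r=\infty$.

If $S$ is unbounded, choose $f_k\ge0$ with $\|f_k\|_p=1$ and $\|Sf_k\|_q\ge4^k$. By positivity, $f=\sum2^{-k}f_k$ satisfies $Sf\notin L^q$.
\end{proof}

\begin{remark}\label{rem}
Since $\omega(t)\ge t^n$, the function $\Lambda_q$ is bounded for $q<d/n$, and we recover the range of \cite{San}. No estimate holds with $q>p$: apply \eqref{two} to the indicator function of a union of rays with small measure and lengths bounded below.
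\end{remark}

To use Theorem \ref{A}, we need to bound the $\rho_i$ from below in terms of the data.

\begin{definition}
A point $y\in\Gamma$ is \emph{$K$-regular} if there are a unit vector $\nu$ and a vector $\xi$ such that, for every small $h\perp\nu$, some $w\notin\Omega$ satisfies
$$|w-y-h|\le K|h|^2,\qquad g(w)\le g(y)+\xi\cdot h+K|h|^2.$$
\end{definition}

\begin{lemma}\label{curv}
Let $g$ be $\lambda$-Lipschitz, $\lambda\le1$. Let $(y,e)$ be a ray with a $K$-regular foot, and set $\theta:=|e\cdot\nu|$. Then $e$ and $\xi$ have the same projection on $\nu^\perp$, and $\theta^2\ge1-\lambda^2$. In particular, at most two rays have foot $y$. For almost every such ray,
$$\rho_1\ge\frac{\theta^2}{4K},\qquad\rho_i\ge\frac1{4K}\quad\text{for }i\ge2.$$
\end{lemma}

\begin{proof}
Since $g(w)\ge g(y)-\lambda|w-y|$, the projection of $\xi$ on $\nu^\perp$ has norm at most $\lambda$. For $x$ on the ray and small $h\perp\nu$, \eqref{ext} gives
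$$u(x+h)\le g(w)+|x+h-w|\le u(x)+\xi\cdot h+2K|h|^2.$$
The first order terms give the assertions on $e$. The second order terms give $Ah\cdot h\le4K|h|^2$ on $\nu^\perp$, where $A=D^2u(x)$. By the min-max principle, at most one eigenvalue of $A$ exceeds $4K$.

If $\theta>0$ and $v\perp e$ is a unit vector, then $h=v-\frac{v\cdot\nu}{e\cdot\nu}e$ is orthogonal to $\nu$, and $|h|^2\le1+(1-\theta^2)/\theta^2=\theta^{-2}$. Since $Ae=0$, we get $Av\cdot v=Ah\cdot h\le4K/\theta^2$. These bounds apply to the eigenvalues $1/(\rho_i+s)$ for a.e.\ $s$, and we let $s\to0$.
\end{proof}

\section{The case $\lambda=1$}\label{s4}

In this section we assume (H), and constants depend on $d,p,q,M,D$. For small nonzero $h\perp\nu(y)$, the point $w=y+h-M|h|^2\nu(y)$ lies in the exterior ball, and $g(w)\le g(y+h)+M|h|^2$. So every $y\in\Gamma$ is $2M$-regular, and Lemma \ref{curv} gives
\begin{equation}\label{rho}
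\rho_1\ge\frac{\theta^2}{8M},\qquad\rho_i\ge\frac1{8M}\quad(i\ge2).
\end{equation}
Only one radius can degenerate, which explains why the exponents do not depend on $d$. We have $\omega(t)\ge c\max\{t,a_1\}$, and therefore
\begin{equation}\label{up}
\Lambda_q\le C\ell\cdot\begin{cases}1&\text{if }q<2,\\ \big(\log(2+\ell/\rho_1)\big)^{1/2}&\text{if }q=2,\\ (1+\ell/\rho_1)^{1-2/q}&\text{if }q>2.\end{cases}
\end{equation}
The key point is the following estimate, proved in Section \ref{s7}.

\begin{proposition}\label{grazing}
If $g$ is $1$-Lipschitz and {\rm(H)} holds, then $\int_\Omega\ell\,\rho_1^{-1/4}\dd x\le C(d,M,D)$.
\end{proposition}

\begin{proof}[Proof of the estimates in Theorem \ref{B}]
We apply Theorem \ref{A}. The case $q<2$ follows from \eqref{up}. In (i) and (ii) we may thus assume $p>2$ and, increasing $q$ within the stated range if necessary, $2<q<p$. Put $\alpha:=r(1-2/q)$. Then $\Lambda_q^r\le C\ell^r(1+\ell/\rho_1)^\alpha$, and
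\begin{equation}\label{alpha}
\alpha\le\frac14\iff q\le\frac{9p}{4p+1},\qquad\qquad\alpha<\frac12\iff q<\frac{5p}{2p+1}.
\end{equation}

(i) If $\alpha\le1/4$, then $\Lambda_q^r\le C(1+\ell\rho_1^{-1/4})$, which is integrable by Proposition \ref{grazing}.

(ii) Take for $\nu(y)$ the inner normal of a supporting hyperplane. A point $x$ of a ray then satisfies $\dist(x,\Gamma)\le(x-y)\cdot\nu\le D\theta$. By \eqref{rho},
$$|\{\rho_1\le\eps^2\}|\le|\{x\in\Omega:\dist(x,\Gamma)\le C\eps\}|\le C\eps.$$
Hence $\rho_1^{-\alpha}$ is integrable for $\alpha<1/2$.

(iii) Uniform convexity means that, for some $R_0$, we can choose $\nu(y)$ with $\Omega\subset B(y+R_0\nu(y),R_0)$ for every $y$. Then $\ell\le2R_0\theta$, and $\Lambda_q\le\Lambda_\infty\le C(\ell+\ell^2/\theta^2)\le C(1+R_0^2)$.

(iv) By Lemma \ref{curv}, $\rho_1\ge(1-\lambda^2)/(8M)$. We insert this in \eqref{up}.
\end{proof}

\section{The case of unbounded curvatures}\label{s5}

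The next proposition does not require $\Gamma$ to be a manifold. It covers, for instance, a semi-concave cost on a domain having at each $y\in\Gamma$ an exterior ball of radius $r_0(y)\le1$, with $1/r_0\in L^m(\Gamma,\Hn)$.

\begin{proposition}\label{integral}
Let $g$ be $\lambda$-Lipschitz with $\lambda<1$, and let $n<m<\infty$. Let $K:\Gamma\to[1,\infty)$ be a Borel function in $L^m(\Gamma,\Hn)$ such that $T(x)$ is $K(T(x))$-regular for a.e.\ $x\in\Omega$. If $q\le p$ satisfy \eqref{range}, then $S:L^p\to L^q$ is bounded.
\end{proposition}

\begin{proof}
By its construction in Section \ref{s7}, $Z$ is a countable union of rectifiable pieces on which $u$ is constant and $e$ is Lipschitz, with tangent plane $e^\perp$. On such a piece, $T(z)=z-s(z)e(z)$ and $s=u-g\circ T$, so
$$|T(z)-T(z')|\le|z-z'|+D|e(z)-e(z')|+\lambda|T(z)-T(z')|.$$
Hence $T$ is Lipschitz on the piece. The projection of its tangential differential on $e^\perp$ is $I-s(z)D^2u(z)$, so its Jacobian is at least $J(0)$.

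By Lemma \ref{curv}, $\rho_i\ge c/K$ for all $i$, where $K$ is evaluated at the foot. By \eqref{J}, $J(s)\le CK^nJ(0)$. Each regular point is the foot of at most two rays. Thus \eqref{fubini} and the area formula give
$$\int_\Omega K(T(x))^{m-n}\dd x\le C\int_ZK(T(z))^mJ(0)\dd\Hn(z)\le2C\int_\Gamma K^m\dd\Hn<\infty.$$
It remains to use $\omega(t)\ge\max\{t,c/K\}^n$. If $q>d/n$, this gives $\Lambda_q\le CK^{n-d/q}$, and \eqref{range} says exactly that $r(n-d/q)\le m-n$. If $q=d/n$, then $\Lambda_q\le C(1+\log K)$ and $r<\infty$. If $q<d/n$, then $\Lambda_q$ is bounded. In all cases $\Lambda_q\in L^r$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{C}]
Cover $\Gamma$ by finitely many graph charts. Since $m>n$, the graph function and $g$, read in a chart, are $C^1$ and their gradients are differentiable a.e.\ \cite[Chapter 6]{EG}. Choosing $w$ on $\Gamma$, we see that $\Hn$-a.e.\ $y$ is $K(y)$-regular, for some $K\in L^m$ controlled by the second derivatives at $y$.

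We have to check that the rays with foot in an $\Hn$-negligible set cover a negligible set. We use the classical argument for Lusin's property \cite{MM}. Let $\nu$ be a continuous unit normal in the chart. By first order optimality, the direction of a ray with foot $y$ is one of the vectors
$$e^\pm(y)=\nabla_\Gamma g(y)\pm\sqrt{1-|\nabla_\Gamma g(y)|^2}\;\nu(y),$$
and $e^\pm\in W^{1,m}$ because $\lambda<1$. Let $Q$ be a cube of side $\delta$ in the chart. By Morrey's inequality, the rays with foot over $Q$ and direction $e^+$ lie in a cylinder of volume at most
$$C(\delta+\osc_Qe^+)^n\le C\delta^n\Big(1+\delta^{-n}\int_Q|\nabla e^+|^m\Big)^{n/m}\le C\int_Q(1+|\nabla e^+|^m).$$
The same holds for $e^-$. A negligible set can be covered by non-overlapping cubes of arbitrarily small total measure, so the claim follows. Proposition \ref{integral} now applies.
\end{proof}

\section{Counter-examples}\label{s6}

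As in \cite{Dlack}, we prescribe the rays first, and then find data which produce them. Let $\beta,\psi:[0,2]\to[0,\frac14]$ be continuous functions vanishing on $[1,2]$. Suppose that $\beta$, $\psi^2$ and $\psi\beta$ are Lipschitz. Suppose also that on $[0,1)$, outside a set accumulating at most at $1$, the function $\psi$ is $C^1$ with $\psi>0$ and $\psi'\le\beta/4$. Define
$$H(t):=-\int_0^t\beta,\qquad G(t):=\int_0^t\frac{1-\psi\beta}{\sqrt{1+\psi^2}},\qquad g(x):=G(x_1),$$
$$\Omega:=\{0<x_1<2,\ H(x_1)<x_2<1\}\times(-1,1)^{d-2}.$$
The derivative $G'$ is Lipschitz with values in $(0,1]$, and we extend $G$ to $\R$ keeping these properties. Then $g$ is $1$-Lipschitz and $C^{1,1}$. The domain is the intersection of a box with a $C^{1,1}$ epigraph, so (H) holds. Write $x=(x_1,x_2,x'')$ and
$$Y(t,s):=H(t)+\psi(t)(s-t),\qquad P(t,s):=(s,Y(t,s)).$$

\begin{lemma}\label{example}
For $t<1$ close to $1$ and $|x''|_\infty<1/2$, the segment $\{(P(t,s),x''):t<s<3/2\}$ is the initial part of a ray. If $\psi'(t)<0$, then on this ray
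$$\rho_1=\sqrt{1+\psi(t)^2}\;\frac{\beta(t)+\psi(t)}{|\psi'(t)|}.$$
If $\psi'<0$ on an interval $I$ close to $1$, the segments with $t\in I$ cover a volume at least $c\int_I|\psi'|$.
\end{lemma}

\begin{proof}
For $t\le s\le2$ and $t<1$ outside the exceptional set,
$$\partial_tY=-\beta-\psi+(s-t)\psi'\le-\beta/2-\psi<0.$$
So $P$ is a homeomorphism from $\{0\le t\le1,\ t\le s\le2\}$ onto $W:=\{0\le x_1\le2,\ H(x_1)\le x_2\le\psi(0)x_1\}$. Define
$$U(P(t,s)):=G(t)+(s-t)\sqrt{1+\psi(t)^2},\qquad e(t):=\frac{(1,\psi(t))}{\sqrt{1+\psi(t)^2}}.$$
Differentiation gives $\partial_s(U\circ P)=e\cdot\partial_sP$ and $\partial_t(U\circ P)=e\cdot\partial_tP$. Hence $\nabla U=e(t)$ inside $W$, off countably many segments. Extend $U$ by $G(x_1)$ below $W$ and by $e(0)\cdot(x_1,x_2)$ above $W$. The extension is continuous, and hence $1$-Lipschitz on the strip $[0,2]\times\R$. Therefore, for $x=(P(t,s),x'')$, the minimum of $g(y)+|x-y|$ over the bottom face $\{y_2=H(y_1)\}$ equals $U(P(t,s))$. It is attained at $(t,H(t),x'')$.

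We now exclude the other faces. On $\{y_1=0\}$, we have $g(y)+|x-y|\ge s\ge G(s)+t-G(t)$, and $t-G(t)\to1-G(1)>0$ as $t\to1$. On $\{y_1=2\}$, we have $g(y)+|x-y|\ge G(s)+1/2$. On the remaining faces,
$$|x-y|\ge\sqrt{(s-y_1)^2+1/4}\ge|s-y_1|+c,$$
so that $g(y)+|x-y|\ge G(s)+c$. On the other hand, $U(P(t,s))-G(s)\to0$ as $t\to1$, uniformly in $s$. This proves the first assertion.

On these segments $u$ depends on two variables only, so $D^2u$ has at most one nonzero eigenvalue. By Liouville's formula it is $\Delta u=(1+\psi^2)^{-1/2}\partial_s\log|\partial_tY|$, which gives $\rho_1$. The volume bound follows from $|\partial_tY|\ge(s-t)|\psi'|$.
\end{proof}

These rays have length at least $1/2$. Since $\omega(t)\le\max\{t,a_1\}$, for small $\rho_1$ we have on them
\begin{equation}\label{low}
\Lambda_2\ge c\,|\log\rho_1|^{1/2},\qquad\Lambda_q\ge c\,\rho_1^{-(1-2/q)}\quad(q>2).
\end{equation}

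\begin{proof}[Proof of optimality in Theorem \ref{B}]
We use Theorem \ref{A}, \eqref{low} and \eqref{alpha}.

\emph{The case $p=q\ge2$.} Take $\beta=0$ and $\psi(t)=\frac14\exp(-\frac1{1-t})$ for $t<1$. Then $\Omega$ is a box and $g$ can be taken $C^\infty$. Since $\rho_1\le2(1-t)^2$, the function $\Lambda_p$ is not essentially bounded.

In the remaining cases of (i) and (ii), we have $2<q<p$.

\emph{Convex domains, $\alpha\ge1/2$.} Take $\beta=0$ and $\psi(t)=\frac14\sqrt{1-t}$. Then $\rho_1\le4(1-t)$, and for some $t_0<1$,
$$\int_\Omega\Lambda_q^r\ge c\int_{t_0}^1(1-t)^{-\alpha-1/2}\dd t=\infty.$$

\emph{General domains, $\alpha>1/4$.} We build a staircase. For $0<\delta\le1/2$ and $\eps=\delta^2/16$, a \emph{step of size $\delta$} consists of two consecutive intervals. The first has length $\delta$. On it, $\beta$ is the distance to its endpoints and $\psi'=\beta/4$, so that $\psi$ increases from $0$ to $\eps$. The second has length $\eps^2$. On it, $\beta=0$ and $\psi$ decreases linearly from $\eps$ to $0$. The functions $\beta$, $\psi^2$ and $\psi\beta$ are Lipschitz, uniformly in $\delta$.

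Since $\sum k^{-2}<\infty$, we can fill $[0,1)$ with finitely many initial steps followed by $\lfloor2^k/k^2\rfloor$ steps of size $2^{-k}$, for each large $k$ in turn. The second interval of a step close to $1$ emits rays with $\rho_1\le2\eps^2$, and they cover a volume at least $c\eps$. Hence
$$\int_\Omega\Lambda_q^r\ge c\sum_{k\ge k_0}\frac{2^k}{k^2}\,(4^{-k})^{1-2\alpha}=c\sum_{k\ge k_0}\frac{2^{k(4\alpha-1)}}{k^2}=\infty.$$

\emph{The rates in {\rm(iv)}.} Take $\beta=0$, $\psi(t)=\frac14\sqrt{1-t}$ and the cost $\lambda g$. Here $G$ is convex on $[0,2]$, and $G''\ge c$ on $(0,1)$. For $\lambda<t<1$, define $\phi(t)\in(0,\pi/2)$ by $\cos\phi=\lambda G'(t)$. Then $\sin^2\phi\le C(1-\lambda)$. Consider the segment leaving $(t,0,x'')$ in the direction $(\cos\phi,\sin\phi,0)$, up to $x_1=3/2$. For $x$ on it, the starting point is a critical point of the convex function $\lambda g(y)+|x-y|$ on the bottom face, hence a minimizer there. For $\lambda$ close to $1$, the other faces are excluded as in Lemma \ref{example}. On these rays,
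$$\rho_1=\frac{\sin\phi}{|\phi'|}=\frac{\sin^2\phi}{\lambda G''}\le C(1-\lambda),$$
and \eqref{low} gives the claimed rates.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{C}]
Let $\Omega$ be a smooth bounded domain which agrees with $\{x_d>0\}$ near $0$. For $0<b<1$, let $g\ge0$ be $\lambda$-Lipschitz, smooth away from $0$, and equal to $c|x|^{2-b}$ near $0$. Then $g|_\Gamma\in W^{2,m}$ if $bm<n$.

Since $g\ge0=g(0)$, any minimizer $y$ for $x$ satisfies $|x-y|\le|x|$. For $x$ near $0$, we are thus minimizing a convex function on a flat piece of $\Gamma$. Hence, for small $y'\in\R^n$, the points
$$(y'+x_dV(y'),x_d),\qquad 0<x_d<c_0,\qquad V:=\frac{\nabla_\Gamma g}{\sqrt{1-|\nabla_\Gamma g|^2}},$$
lie on a ray with foot $(y',0)$. The matrix $DV$ is symmetric, with all its eigenvalues positive and comparable to $|y'|^{-b}$. By Liouville's formula, $J$ is proportional along the ray to the Jacobian $\det(I+x_dDV)$. So all the $\rho_i$ are comparable to $|y'|^b$, and the rays from $\mathrm dy'$ cover a volume at least $c|y'|^{-bn}\dd y'$.

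If $p=q\ge d/n$, then $\Lambda_q\to\infty$ as $y'\to0$, and any $b<n/m$ gives a counter-example. In the other cases where \eqref{range} fails, we have $d/n<q<p$ and $m<m_*:=n+r(n-d/q)$. Take $b=n/m_*$. Then $bm<n$ and $\Lambda_q\ge c|y'|^{-b(n-d/q)}$, so
$$\int_\Omega\Lambda_q^r\ge c\int_{|y'|<c}|y'|^{-bm_*}\dd y'=\infty.\qedhere$$
\end{proof}

\section{Technical proofs}\label{s7}

We shall use twice the inequality
\begin{equation}\label{cone}
|ae+v|\le a+e\cdot v+\frac{|v|^2}{2a}\qquad(a>0,\ |e|=1).
\end{equation}
The first proof follows the usual change of variables along transport rays, as in \cite{CFM}.

\begin{proof}[Proof of Proposition \ref{disint}]
Put $\tau=\ell-s$, and let $A_\eta$ be the set of points of rays where $s>\eta$ and $\tau>\eta$. The function $u$ is $1$-Lipschitz on $\R^d$. Comparing $u(w)$ with $u(x\pm\eta e)$ and using \eqref{cone}, we get
\begin{equation}\label{taylor}
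|u(w)-u(x)-e\cdot(w-x)|\le\frac{|w-x|^2}{2\eta}\qquad(x\in A_\eta,\ w\in\R^d).
\end{equation}
Thus $\nabla u=e$ on rays, the rays are disjoint, and $e,s,\tau$ are Borel functions on their union. If $x,x'\in A_\eta$ and $\delta=|x-x'|$, the two affine functions in \eqref{taylor} differ by at most $5\delta^2/(2\eta)$ on $B(x,\delta)$. So $e$ is Lipschitz on $A_\eta$.

The sets $\{\ell>2\eta,\ \tau=t\}\subset A_{t/2}$, for $0<t<\eta$, are disjoint, so one of them is negligible. The Lipschitz map $x\mapsto x+te(x)$ sends it onto the set of upper ends of the rays longer than $2\eta$. Hence the rays cover almost all of $\Omega$.

By Alexandrov's theorem \cite[Theorem 14.25]{V}, at a.e.\ point $u$ has a second order expansion and $\nabla u$ has the corresponding first order expansion. By the coarea formula, there is a dense sequence of levels $c_k$ such that this holds $\Hn$-a.e.\ on each $\Omega\cap\{u=c_k\}$. Let $Z_k$ be the set of points of $\{u=c_k\}$ lying on a ray which meets none of the previous levels, and let $Z=\bigcup Z_k$. By \eqref{taylor}, $|e(z)\cdot(z'-z)|\le|z'-z|^2/(2\eta)$ on $Z_k\cap A_\eta$. This set is therefore locally contained in a Lipschitz graph, with tangent plane $e(z)^\perp$ at a.e.\ $z$.

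Let $A=D^2u(z)$. Since $\nabla u$ is constant on the ray, $Ae=0$. Since
$$u(z+\tau e)-|w-z-\tau e|\le u(w)\le u(z-se)+|w-z+se|,$$
with equality at $w=z$, the eigenvalues $\kappa_i$ of $A$ on $e^\perp$ lie in $[-1/\tau(z),1/s(z)]$. The map $(z,t)\mapsto z+te(z)$, for $-s(z)<t<\tau(z)$, is a countably Lipschitz bijection onto the union of the rays, with Jacobian $\det(I+tA)>0$. The area formula gives \eqref{fubini}. Setting $\rho_i=1/\kappa_i-s(z)$ if $\kappa_i>0$, and $\rho_i=\infty$ otherwise, we get \eqref{J}.

Finally, for a.e.\ $(z,t)$, the identity $\nabla u(z'+te(z'))=e(z')$ holds for $z'$ in a subset of some $Z_k\cap A_\eta$ having density one at $z$. Differentiating it gives $D^2u(z+te)(I+tA)=A$ on $e^\perp$. The eigenvalues at $z+te$ are thus $\kappa_i/(1+t\kappa_i)$, as required.
\end{proof}

We turn to the main estimate. Its exponent is reminiscent of the quantitative Sard theorem for $C^{1,1}$ functions of one variable \cite{BN}, although that result is not used.

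\begin{proof}[Proof of Proposition \ref{grazing}]
After a dilation, $M=1$. Constants depend only on $d$ and $D$. The exterior ball condition reads
\begin{equation}\label{ball}
\nu(y)\cdot(x-y)\ge-\tfrac12|x-y|^2\qquad(y\in\Gamma,\ x\in\bar\Omega).
\end{equation}
Split $\Gamma$ into at most $C$ sets of diameter at most $1/2$, on each of which $\nu$ stays within $1/4$ of a fixed unit vector $\nu_0$. By \eqref{ball}, two points of the same set satisfy $|\nu_0\cdot(y-y')|\le|y-y'|/2$. So $\Gamma$ is contained in at most $C$ Lipschitz graphs, and
\begin{equation}\label{area}
\Hn(\Gamma)\le C,\qquad|\{\dist(\cdot,\Gamma)\le\eta\}|\le C\eta\quad(\eta\le1).
\end{equation}
By \eqref{ball} again, the tangent plane to $\Gamma$ at a.e.\ $y$ is $\nu(y)^\perp$.

Fix $0<L\le D$. Let $\mathcal F_\eps$ be the family of rays $(y,e)$ with $L\le\ell\le2L$ and $|e\cdot\nu(y)|\le\eps$. For such a ray, $e$ and $\xi=\xi(y)$ have the same projection on $\nu^\perp$ by Lemma \ref{curv}. Also $|\xi|\le1$, since $g$ is $1$-Lipschitz. Thus $|\xi\cdot\nu|\le\eps$ and $|\xi-e|\le2\eps$.

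\smallskip
\emph{Step 1: near a ray of $\mathcal F_\eps$, the cost is almost affine outside $\Omega$.} Let $(y,e)\in\mathcal F_\eps$ and $w=y+te+v\notin\Omega$, with $0\le t\le L/2$, $|v|\le\eta$ and $\eta\ge\eps$. We claim that
\begin{equation}\label{flat}
|g(w)-g(y)-e\cdot(w-y)|\le C\eta^2/L.
\end{equation}
On the one hand, by (H),
$$g(w)\le g(y+v)+t\le g(y)+e\cdot(w-y)+2\eps\eta+\eta^2/2.$$
On the other hand, by \eqref{ext} at $x=y+Le$ and by \eqref{cone},
$$g(w)\ge g(y)+L-|(L-t)e-v|\ge g(y)+e\cdot(w-y)-\eta^2/L.$$

\smallskip
\emph{Step 2: close rays of $\mathcal F_\eps$ are almost parallel.} Let $(y,e),(y',e')\in\mathcal F_\eps$. Suppose first that $y'=y+te+v$, with $0\le t\le L/2$, $|v|\le\eta$ and $\eps\le\eta\le1$. The ball $B(y'-\eta\nu(y'),\eta)$ does not meet $\Omega$. On this ball \eqref{flat} applies to both rays, with $3\eta$ in place of $\eta$. An affine function with gradient $e-e'$ is thus bounded by $C\eta^2/L$ on a ball of radius $\eta$. Hence $|e-e'|\le C_1\eta/L$.

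Set $L':=\kappa L$ with $\kappa:=\min\{\frac12,\frac1{2C_1},\frac1{10D}\}$, and call $\{y+te:0\le t\le L'\}$ the \emph{base} of the ray. We claim that, for $\eps\le\eta\le1/2$,
\begin{equation}\label{parallel}
\text{if two rays of $\mathcal F_\eps$ have bases at distance at most $\eta$, then }|e-e'|\le2C_1\eta/L.
\end{equation}
Indeed, let $|y+te-y'-t'e'|\le\eta$ with, say, $0\le t'\le t\le L'$. Then $y'=y+(t-t')e+v$, with $|v|\le\eta+L'|e-e'|\le1$. By the previous case, $|e-e'|\le C_1\eta/L+|e-e'|/2$.

\smallskip
\emph{Step 3: a covering.} From now on, $\eps$ ranges over the powers of $2$ with $\sqrt\eps\le L'$. In particular, $\eps\le1/100$. Set
$$E_\eps:=\{x\in\Omega:L\le\ell\le2L,\ \rho_1\le\eps^2/8\}.$$
By \eqref{rho}, almost all of $E_\eps$ is covered by $\mathcal F_\eps$. Choose a maximal subfamily of $\mathcal F_\eps$ whose bases are at mutual distance greater than $20\eps$. By \eqref{parallel}, every ray of $\mathcal F_\eps$ lies within $C\eps$ of the segment $\{y+te:|t|\le3L\}$ of some chosen ray $(y,e)$. If $N_\eps$ is the number of chosen rays, then
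\begin{equation}\label{cover}
|E_\eps|\le CL\eps^nN_\eps.
\end{equation}
We say that a chosen ray \emph{escapes} if its base contains a point at distance greater than $6\eps$ from $\Gamma$. For the other chosen rays, the $\eps$-neighbourhoods of the bases are disjoint, have volume at least $cL\eps^n$, and lie in $\{\dist(\cdot,\Gamma)\le7\eps\}$. By \eqref{area}, these rays contribute at most $C\eps$ to the right-hand side of \eqref{cover}.

\smallskip
\emph{Step 4: escaping rays.} Let $R=(y,e)$ be an escaping ray, with $\dist(y+t_*e,\Gamma)>6\eps$ and $t_*\le L'$. Let $\Gamma_R$ be the set of points of $\Gamma$ within $5\eps$ of $\{y+te:\sqrt\eps\le t\le L'\}$. For a given $\eps$, these sets are disjoint. We claim that
\begin{equation}\label{flux}
\int_{\Gamma_R}|e\cdot\nu(z)|\dd\Hn(z)\ge c\,\eps^n,\qquad\qquad|e\cdot\nu(z)|\le7\sqrt\eps\quad\text{for all }z\in\Gamma_R.
\end{equation}

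For $|v|\le\eps$, consider $w(t)=y+te-4\eps\nu(y)+v$. If $0\le t\le\sqrt\eps$, then
$$\nu(y)\cdot(w(t)-y)\le\eps^{3/2}-3\eps<-\tfrac12(\sqrt\eps+5\eps)^2\le-\tfrac12|w(t)-y|^2,$$
so $w(t)\notin\bar\Omega$ by \eqref{ball}. Taking $v=0$, we see that $t_*>\sqrt\eps$. Moreover, $w(t_*)\in\Omega$ for every $v$. Each segment $[w(\sqrt\eps),w(t_*)]$ therefore meets $\Gamma_R$, and the projection of $\Gamma_R$ on $e^\perp$ contains an $n$-dimensional ball of radius $\eps$. The Jacobian of this projection on $\Gamma$ is $|e\cdot\nu|$, so the area formula gives the first inequality.

For the second, write $z=y+te+v$ with $|v|\le5\eps$ and $\sqrt\eps\le t\le L'$. The two points $y+(t\pm\sqrt\eps)e$ belong to $\bar\Omega$. Applying \eqref{ball} at $z$, we find
$$\pm\sqrt\eps\,e\cdot\nu(z)\ge-5\eps-\tfrac12(\sqrt\eps+5\eps)^2\ge-7\eps.$$

\smallskip
\emph{Step 5: summation over the scales.} Set $\vartheta_\eps(z):=|e\cdot\nu(z)|$ if $z\in\Gamma_R$ for an escaping ray $R=(y,e)$ chosen at scale $\eps$, and $\vartheta_\eps(z):=0$ otherwise. Steps 3 and 4 give
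$$|E_\eps|\le C\eps+CL\int_\Gamma\vartheta_\eps\dd\Hn.$$
Fix $z\in\Gamma$ and a finite set of scales, and let $\eps_0$ be the smallest of them with $\vartheta_{\eps_0}(z)\neq0$, if there is one. Suppose that $\eps\ge\eps_0$ and $\vartheta_\eps(z)\ne0$. The two corresponding rays belong to $\mathcal F_\eps$, and their bases are within $10\eps$ of each other. By \eqref{parallel}, and by \eqref{flux} at scale $\eps_0$,
$$\vartheta_\eps(z)\le7\sqrt{\eps_0}+C\eps/L.$$
Since the scales are dyadic and $\sqrt\eps\le L$, we deduce
$$\sum_\eps\frac{\vartheta_\eps(z)}{\sqrt\eps}\le\sum_{\eps\ge\eps_0}\Big(7\sqrt{\frac{\eps_0}\eps}+C\frac{\sqrt\eps}L\Big)\le C.$$
This bound depends neither on $z$ nor on the finite set of scales. Using \eqref{area}, we obtain
$$\sum_\eps\eps^{-1/2}|E_\eps|\le CL.$$

In particular, $\{L\le\ell\le2L,\ \rho_1=0\}$ is negligible. If $0<\rho_1\le(L')^4/32$, then $\eps^2/32<\rho_1\le\eps^2/8$ for one of our scales. Hence the integral of $\ell\rho_1^{-1/4}$ over $\{L\le\ell\le2L,\ \rho_1\le(L')^4/32\}$ is at most $CL^2$. On the rest of $\{L\le\ell\le2L\}$, we have $\ell\rho_1^{-1/4}\le C$. Summing over $L=2^{-k}D$, $k\ge1$, completes the proof.
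\end{proof}

\end{document}
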